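\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\textbf{An Elementary Proof of Moment Identifiability\\
for Homoscedastic Gaussian Mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agostini, Am\'endola and Ranestad classified the defective varieties of moments
up to order three of Gaussian mixtures with a common covariance matrix, and
found the order that identifies $k\le n+1$ components in $\RR^n$. Their proofs
rely on the Alexander--Hirschowitz theorem for cubics and on computer
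calculations. We give a short, self-contained proof of both results that needs
no computer. The cubic Alexander--Hirschowitz theorem is proved along the way,
by turning it into a question about skew-symmetric matrices. We also show that
every case that is defective at order three is algebraically identifiable at
order four.
\end{abstract}

\section{Introduction}

The moments of a Gaussian mixture are polynomials in its parameters. They
therefore sweep out an algebraic variety, and the dimension of this variety
decides whether the method of moments can succeed \cite{AFS,ARS}. We consider
\emph{homoscedastic} mixtures on $\RR^n$, with densities
\[
\lambda_1f_{\mathcal N(\mu_1,\Sigma)}+\dots+\lambda_kf_{\mathcal N(\mu_k,\Sigma)},
\qquad \lambda_1+\dots+\lambda_k=1 .
\]
Following \cite{AAR}, let $\Theta^H_{n,k}$ be the space of parameters
$(\lambda,\mu,\Sigma)$ and $\mathbb A^M_{n,d}$ the space of moments of orders
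$1,\dots,d$. Let $\Sec^H_k(\mathcal G_{n,d})$ be the closure of the image of the
moment map $\Theta^H_{n,k}\to\mathbb A^M_{n,d}$. Its \emph{fiber dimension} and
\emph{defect} are
\begin{align*}
\Delta^H_{n,k,d}&=\dim\Theta^H_{n,k}-\dim\Sec^H_k(\mathcal G_{n,d}),\\
\delta^H_{n,k,d}&=\min\{\dim\Theta^H_{n,k},\,\dim\mathbb A^M_{n,d}\}
-\dim\Sec^H_k(\mathcal G_{n,d}).
\end{align*}
A general mixture is \emph{algebraically identifiable} from its moments up to
order $d$ when $\Delta^H_{n,k,d}=0$. The problem is to compute these two numbers.
Two components already show how orders three and four differ.

\begin{example}\label{ex:two}
Let $k=2$, $\lambda=\lambda_1$ and $L=u^t(\mu_1-\mu_2)$. The third and fourth
cumulants, written as forms in $u$, are
\[
\kappa_3=\lambda(1-\lambda)(1-2\lambda)L^3,\qquad
\kappa_4=\lambda(1-\lambda)(1-6\lambda+6\lambda^2)L^4 .
\]
The first is a cube, so it retains only $n$ of the $n+1$ parameters
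$(\lambda,L)$. For small $\lambda$ the pair $(\kappa_3,\kappa_4)$ is close to
$(\lambda L^3,\lambda L^4)$, which determines both $\lambda$ and $L$.
\end{example}

The two main theorems of Agostini, Am\'endola and Ranestad \cite{AAR} compute
$\delta^H_{n,k,3}$ for all $n$ and $k$, and settle identifiability for
$k\le n+1$. They are Theorems \ref{thm:three} and \ref{thm:ident} below. The
original proofs use two tangent space calculations, computed dimensions for
$k\le4$, and the theorem of Alexander and Hirschowitz \cite{AH} for cubics. We
keep from \cite{AAR} the passage to cumulants and the absorption of the weights
into cubes. The calculations are replaced by one dimension formula, Lemma
\ref{lem:dim}, and by the limit in Example \ref{ex:two}.

The real difficulty is the theorem on cubics. For $k\ge n+1$ the classification
is equivalent to it, so we prove it too. Other proofs are due to Chandler
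\cite{Ch}, Brambilla and Ottaviani \cite{BO}, and Postinghel \cite{Po}; see also
the exposition \cite{HM}. The shortest we know is that of \cite{BO}, and we use
its main idea of specializing points to a subspace of codimension three. In
\cite{BO} the cubics containing this subspace are handled by three further nested
inductions, which start from computer rank calculations in $\mathbb P^5$,
$\mathbb P^6$ and $\mathbb P^7$. Here we write the relevant cubics down, one for
each alternating $2$-form, and one combinatorial induction is left. To our
knowledge this step is new, as is the treatment of eight variables.

Section \ref{sec:cum} reduces the problem to sums of cubes. Section
\ref{sec:cubics} proves the theorem on cubics, and Section \ref{sec:ident}
deduces the results on mixtures. We end with some comments on the method.

\section{Cumulants and Sums of Cubes}\label{sec:cum}

The dimension of the image of a polynomial map is the maximal rank of its
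Jacobian. It is the same over $\RR$ and $\mathbb C$, and it does not change if we
restrict to an open set of parameters, such as that of positive weights. We work
over $\RR$, take closures in the Zariski topology, and write
$N_n=\binom{n+2}{3}$.

Let $V$ be the space of linear forms in $u_1,\dots,u_n$, and put
$L_i=u^t\mu_i\in V$. The cumulants $\kappa_j\in\Sym^jV$ of the mixture are given
by the logarithm of its moment generating function:
\begin{equation}\label{eq:cum}
\sum_{j\ge1}\frac{\kappa_j}{j!}=\frac12u^t\Sigma u
+\log\big(\lambda_1e^{L_1}+\dots+\lambda_ke^{L_k}\big).
\end{equation}
Moments and cumulants up to order $d$ differ by a polynomial change of
coordinates. Translating all the means changes only $\kappa_1$, and varying
$\Sigma$ changes only $\kappa_2$, in both cases arbitrarily. So for $d\ge3$ the
moment variety is isomorphic to $V\times\Sym^2V\times C_{n,k,d}$, where
$C_{n,k,d}$ is the closure of the image of $(\kappa_3,\dots,\kappa_d)$. The
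weights and the means up to translation account for $(k-1)(n+1)$ parameters.
Hence
\begin{equation}\label{eq:defects}
\begin{aligned}
\Delta^H_{n,k,d}&=(k-1)(n+1)-\dim C_{n,k,d},\\
\delta^H_{n,k,3}&=\min\{(k-1)(n+1),\,N_n\}-\dim C_{n,k,3}.
\end{aligned}
\end{equation}
Let $R(n,k)$ be the dimension of the set of sums $H_1^3+\dots+H_k^3$ with
$H_i\in V$.

\begin{lemma}\label{lem:dim}
For $k\ge2$ and $s=\min\{n,k-1\}$ we have $\dim C_{n,k,3}=s(n-s)+R(s,k)$.
\end{lemma}

\begin{proof}
Take positive weights, and translate so that $\sum\lambda_iL_i=0$. With
$H_i=\lambda_i^{1/3}L_i$ we get
\[
\kappa_3=\sum\lambda_iL_i^3=\sum H_i^3,\qquad \sum\lambda_i^{2/3}H_i=0 .
\]
Up to scale, $(\lambda_i^{2/3})$ is an arbitrary positive vector. So
$(H_1,\dots,H_k)$ runs over all tuples that satisfy a linear relation with
positive coefficients. These are Zariski dense among the linearly dependent
tuples, that is, the tuples contained in some $s$-dimensional subspace
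$E\subseteq V$.

The pairs $(E,F)$, where $F$ is a sum of $k$ cubes of elements of $E$, form an
irreducible family of dimension $s(n-s)+R(s,k)$. For a general pair the second
partial derivatives of $F$ span $E$, since this is an open condition and holds for
the sum of the cubes of a basis of $E$. Thus $F$ determines $E$, and the formula
follows.
\end{proof}

\section{Cubic Veronese Secants}\label{sec:cubics}

The number $R(n,k)$ is the generic rank of the differential
$(G_1,\dots,G_k)\mapsto3\sum G_iH_i^2$. We use its classical dual description,
due to Lasker and Terracini (see \cite[Section 2]{BO}). Regard $H_i$ as a point
$p_i\in\RR^n$, and a cubic form $F(x_1,\dots,x_n)$ as the linear functional on
$\Sym^3V$ that takes the value $F(p_i)$ on $H_i^3$. The transposed differential is
\[
F\longmapsto\big(dF(p_1),\dots,dF(p_k)\big).
\]
So $R(n,k)$ is the number of conditions imposed on cubics by being singular at
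$k$ general points. It is at most $\min\{nk,N_n\}$, and any special choice of
points gives a lower bound.

A cubic is singular at the coordinate point $e_i$ exactly when it has no monomial
divisible by $x_i^2$. Hence $R(n,k)=nk$ for $k\le n$. The cubics singular at all
the $e_i$ are the \emph{squarefree} ones, spanned by the $x_ix_jx_l$ with
$i<j<l$, and $N_n=n^2+\binom n3$.

\subsection{Alternating forms}

Let $n\ge3$ and fix distinct numbers $t_1,\dots,t_n$. For $x\in\RR^n$ write
$tx=(t_1x_1,\dots,t_nx_n)$ and $\sigma(x)=x_1+\dots+x_n$. Define
\[
U=\ker\sigma,\qquad W=\{x:\ \sigma(x)=\sigma(tx)=\sigma(t^2x)=0\},
\]
and for $x\in W$ put
\[
\Pi_x=\langle x,\,tx,\,t^2x\rangle\subseteq U .
\]
For a set $B$ of indices, let $U_B$ consist of the vectors of $U$ supported on
$B$. By Vandermonde's determinant, $\dim W=n-3$, a nonzero $x\in W$ has at least
four nonzero coordinates, and then $\dim\Pi_x=3$. If $|B|=4$, some nonzero
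$x\in W$ is supported on $B$. Therefore \emph{every $U_B$ with $|B|=4$ is one of
the spaces $\Pi_x$.}

Alternating $2$-forms $\omega$ on $U$ make up a space of dimension
$\binom{n-1}2$. Vanishing on $\Pi_x$ means
\begin{equation}\label{eq:three}
\omega(x,tx)=\omega(x,t^2x)=\omega(tx,t^2x)=0 .
\end{equation}
Let $\rho(n,m)$ be the largest number of independent conditions that $m$ spaces
$\Pi_x$ impose in this way, over all choices of $t$ and of $m$ points of $W$.
These choices form a vector bundle over the set of $t$'s, so a general choice
attains the maximum.

\begin{lemma}\label{lem:step}
For $n\ge4$ and $m\ge0$ we have $R(n,n+m)\ge n^2+R(n-3,m)+\rho(n,m)$.
\end{lemma}

\begin{proof}
Take $t$ general, and use the $n$ coordinate points together with $m$ general
points of $W$. The coordinate points impose $n^2$ conditions and leave the
squarefree cubics.

Every cubic agrees on $W$ with a squarefree one. Indeed, the linear forms
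$\sum_lx_l$ and $\sum_l(t_l-t_j)x_l$ vanish on $W$. Multiplying the first by
$x_i^2$ expresses $x_i^3$ through the $x_i^2x_j$ with $j\ne i$. Multiplying the
second by $x_ix_j$ expresses $x_i^2x_j$ through squarefree monomials. So the
derivatives along $W$ at the $m$ points impose $R(n-3,m)$ conditions on squarefree
cubics.

It remains to find $\rho(n,m)$ further conditions on the squarefree cubics that
vanish on $W$. For an alternating $2$-form $\omega$ on $\RR^n$, set
\[
F_\omega(x)=\sigma(x)\,\omega(tx,t^2x)-\sigma(tx)\,\omega(x,t^2x)
+\sigma(t^2x)\,\omega(x,tx).
\]
This cubic vanishes on $W$. It is squarefree, because it is the value of the
alternating trilinear form $\sigma\wedge\omega$ on $(x,tx,t^2x)$. The three
equations of $W$ are linearly independent, so $F_\omega$ is singular at $x\in W$
if and only if \eqref{eq:three} holds. The $m$ points therefore impose $\rho(n,m)$
conditions on the cubics $F_\omega$.
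\end{proof}

To compute $\rho$, represent a $2$-form on $U$ by a skew-symmetric $n\times n$
matrix $(\omega_{ij})$. We are free to add $c_i-c_j$ to $\omega_{ij}$ for any
$c\in\RR^n$. Evaluating on $e_i-e_l$ and $e_j-e_l$ shows that the form vanishes
on $U_B$ if and only if $\omega_{ij}+\omega_{jl}+\omega_{li}=0$ for all
$i,j,l\in B$. This is the usual cocycle condition on a simplex, and it has two
consequences:
\begin{enumerate}
\item[(a)] a suitable choice of $(c_i)_{i\in B}$ makes $\omega_{ij}=0$ for all
$i,j\in B$;
\item[(b)] if the pairs $\{i,j\}\subseteq B$ with $\omega_{ij}=0$ form a connected
graph on $B$, then $\omega_{ij}=0$ for all $i,j\in B$.
\end{enumerate}

\begin{proposition}\label{prop:rho}
For $n\ge4$ we have $\rho(n,m)=\min\{3m,\binom{n-1}2\}$, except that
$\rho(5,2)=5$.
\end{proposition}

\begin{proof}
For $n=5$, normalize $\omega_{1j}=0$ for all $j$. The sets $\{1,2,3,4\}$,
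$\{1,2,3,5\}$, $\{1,2,4,5\}$ successively kill $3$, $2$ and $1$ of the six
remaining entries. Two spaces $\Pi_x$ cannot impose six conditions, because two
hyperplanes of the $4$-dimensional space $U$ share a $2$-dimensional subspace.

For $n\ne5$ it suffices to find $m_n=\lfloor\frac13\binom{n-1}2\rfloor$ spaces
$\Pi_x$ that impose independent conditions. Indeed, $\binom{n-1}2$ is $0$ or $1$
modulo $3$, so at most one form survives up to scale, and one more $U_B$ with
$|B|=4$ removes it. We construct these spaces for all $n\ge3$, $n\ne5$, by
induction in steps of three.

For $n=3$ there is nothing to do, and for $n=4$ we take $U$. For $n=8$ we take the
seven spaces $U_{\ell\cup\{8\}}$, where $\ell$ is a line of the Fano plane on
$\{1,\dots,7\}$. If $\omega$ vanishes on them and we normalize $\omega_{i8}=0$ for
all $i$, then $\omega=0$ by (b), as any two points lie on a line. So these $21$
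conditions are independent.

Now let $n=r+3$ with $r\ge3$, $r\ne5$, and let $t$ be general. Put
$I=\{1,\dots,r\}$ and $T=\{r+1,r+2,r+3\}$. By induction, $m_r$ spaces
$\Pi_x\subseteq U_I$ impose independent conditions. The forms vanishing on $U_I$
make up a space of dimension $\binom{r+2}2-\binom{r-1}2=3r$, and $m_n=m_r+r$. So we
need $r$ more spaces $\Pi_x$ such that only the zero form vanishes on them and on
$U_I$.

\emph{The first $r-1$ spaces.} Choose $\gamma_1,\dots,\gamma_{r-1}\in T$ with
consecutive terms distinct and $\gamma_1\ne\gamma_{r-1}$. This is possible since
$r\ge3$. Put
\[
B_i=\{i,i+1\}\cup(T\setminus\{\gamma_i\}),\qquad i=1,\dots,r-1,
\]
and let $\Omega$ be the space of forms that vanish on $U_I$ and on all the
$U_{B_i}$. The only pairs of indices contained in none of
$I,T,B_1,\dots,B_{r-1}$ are $\{1,\gamma_1\}$ and $\{r,\gamma_{r-1}\}$. Hence the
forms
\[
\alpha=x_1\wedge x_{\gamma_1},\qquad \beta=x_r\wedge x_{\gamma_{r-1}}
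\]
lie in $\Omega$.

We claim that any $\omega\in\Omega$ vanishing on $U_T$ is a combination of
$\alpha$ and $\beta$. By (a), assume that its entries within $I$ and within $T$
are zero. Adding a common constant to the $c_j$ with $j\in T$, assume also that
$\omega_{1j}=0$ for one $j\in T\cap B_1$. The zero entries now connect $B_1$, so
by (b) all entries within $B_1$ vanish. Each $B_{i+1}$ shares with $B_i$ the index
$i+1$ and an element of $T$, so the same argument applies to $B_2,B_3,\dots$ in
turn. This proves the claim. Since $\dim U_T=2$, vanishing on $U_T$ is a single
condition, and so $\dim\Omega\le3$.

\emph{The last space.} Let $B=T\cup\{1,r\}$ and
$\varphi(x)=\sum_{i\in B}x_i/t_i$. The vectors of $W$ supported on $B$ form a
$2$-dimensional space, so one of them, $x\ne0$, has $\varphi(x)=0$. Also
$\varphi(tx)=\sigma(x)=0$ and $\varphi(t^2x)=\sigma(tx)=0$. Thus $\Pi_x$ is the
hyperplane $\ker\varphi$ of $U_B$. This hyperplane is general, because $t$ is
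general and $\Omega$ does not depend on $t$.

The functions $x_1,x_{\gamma_1},x_r,x_{\gamma_{r-1}}$ are coordinates on $U_B$.
So $\alpha$ and $\beta$ stay independent on $U_B$, and the claim shows that
$\Omega$ injects into the $2$-forms on $U_B$. Moreover $\alpha+\beta$ is
nondegenerate on $U_B$, so the degenerate forms in $\mathbb P(\Omega)$ make up at
most a curve. A nonzero form that vanishes on $\ker\varphi$ equals
$\varphi\wedge\psi$ for some $\psi$. It is then degenerate, and it determines the
line $\langle\varphi,\psi\rangle$ in $\mathbb P(U_B^*)=\mathbb P^3$. A
one-parameter family of lines misses the general point of $\mathbb P^3$. Hence no
nonzero element of $\Omega$ vanishes on $\Pi_x$.
\end{proof}

\subsection{Singular cubics}

The induction from $n-3$ to $n$ cannot start at $n=5$, so we treat $n=8$ directly.

\begin{lemma}\label{lem:eight}
$R(8,15)=120=N_8$.
\end{lemma}

\begin{proof}
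Index the variables by $G=(\mathbb Z/2)^3$. Take the seven points $e_a$ with
$a\ne0$ and the eight points $(\chi(a))_{a\in G}$, where $\chi$ is a character of
$G$. We show that no nonzero cubic is singular at all of them. The space of such
cubics is stable under the sign changes $x_a\mapsto\chi(a)x_a$. So it suffices to
consider a cubic $F$ whose monomials $x_ax_bx_c$ all have the same sum $a+b+c=w$.

The triples of distinct elements with sum $w$ are the lines $\ell$ of a Fano plane
on $G\setminus\{w\}$. No monomial of $F$ is divisible by $x_a^2$ with $a\ne0$, so
\[
F=c_0\,x_0^2x_w+\sum_\ell c_\ell\prod_{a\in\ell}x_a .
\]
At $(1,\dots,1)$ the derivative in $x_w$ gives $c_0=0$. The other derivatives then
give $\sum_{\ell\ni a}c_\ell=0$ for each $a\ne w$. Adding all seven equations gives
$\sum_\ell c_\ell=0$. Adding the three with $a\in\ell'$ gives
$2c_{\ell'}+\sum_\ell c_\ell=0$. Hence $F=0$.
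\end{proof}

\begin{theorem}[Alexander--Hirschowitz for cubics]\label{thm:AH}
We have $R(n,k)=\min\{nk,N_n\}$, except that $R(5,7)=34$.
\end{theorem}

\begin{proof}
We may assume $k=n+m$ with $m\ge1$. For $n\le2$ there are no squarefree cubics.
For $n=3$ the only one is $x_1x_2x_3$, which is not singular at $(1,1,1)$. For
$n=8$, add points to or remove points from those of Lemma \ref{lem:eight}.

For any other $n$, with $(n,m)\ne(5,2)$, put $h=(n-1)(n-2)/6$. Then
$N_{n-3}=(n-3)h$, $\binom{n-1}2=3h$ and $\binom n3=nh$. Lemma \ref{lem:step},
Proposition \ref{prop:rho} and induction give
\[
R(n,k)\ \ge\ n^2+(n-3)\min\{m,h\}+3\min\{m,h\}\ =\ \min\{nk,N_n\}.
\]

Finally, Lemma \ref{lem:step} gives $R(5,7)\ge25+4+5=34$. Seven general points can
be written as $e_1,\dots,e_5,p,q$, where all $p_i\ne0$ and the ratios
$t_i=q_i/p_i$ are distinct. The four equations $\sigma(t^jx)=0$, $0\le j\le3$, have
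a solution with no zero coordinate. After rescaling the coordinates we may assume
that $p$ is this solution, so that $p$ and $q=tp$ lie in $W$. As $\rho(5,2)<6$, some
$\omega$ that is nonzero on $U$ vanishes on $\Pi_p$ and $\Pi_q$. The cubic
$F_\omega$ is singular at the seven points. It is nonzero, because $\omega$ fails
to vanish on some $\Pi_x=U_B$. Hence $R(5,7)<35$.
\end{proof}

\section{Moment Identifiability}\label{sec:ident}

\subsection{Moments up to order $d=3$}

\begin{theorem}[\cite{AAR}]\label{thm:three}
For all $n,k\ge1$,
\[
\delta^H_{n,k,3}=
\begin{cases}
1 & \text{if } k=2 \text{ and } n\ge k,\\
2 & \text{if } k\in\{3,4\} \text{ and } n\ge k,\\
1 & \text{if } (n,k)=(5,7),\\
k-n-1 & \text{if } n\ge4 \text{ and } n+1<k\le\frac{n^2+2n+6}{6},\\[2pt]
n\big(\frac{n^2+3n+2}{6}-k\big) & \text{if } n\ge4 \text{ and }
\frac{n^2+2n+6}{6}\le k<\frac{n^2+3n+2}{6},\\
0 & \text{otherwise.}
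\end{cases}
\]
\end{theorem}

\begin{proof}
For $k=1$ both numbers in \eqref{eq:defects} are zero. For $2\le k\le n+1$,
combining \eqref{eq:defects} with Lemma \ref{lem:dim} and Theorem \ref{thm:AH}
gives
\begin{equation}\label{eq:small}
\Delta^H_{n,k,3}=k(k-1)-R(k-1,k)=\max\Big\{0,\ k(k-1)-\tbinom{k+1}3\Big\}.
\end{equation}
This equals $1,2,2$ for $k=2,3,4$ and $0$ for $k\ge5$. If $k\le n$, then
$(k-1)(n+1)<n^2\le N_n$, so $\delta^H_{n,k,3}=\Delta^H_{n,k,3}$.

For $k\ge n+1$, Lemma \ref{lem:dim} gives
\[
\delta^H_{n,k,3}=\min\{nk+(k-n-1),\,N_n\}-R(n,k).
\]
For $(n,k)=(5,7)$ this is $35-34=1$. In all other cases it is $0$ if
$k\ge N_n/n=(n^2+3n+2)/6$, which always holds when $n\le4$. If $k<N_n/n$, it is
$\min\{k-n-1,\,N_n-nk\}$, and the first term attains the minimum exactly when
$k\le(n^2+2n+6)/6$. Since $n+1\le(n^2+2n+6)/6\le N_n/n$ for $n\ge4$, these are the
stated ranges.
\end{proof}

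\subsection{Moments up to order $d=4$}

We let all the weights but one tend to zero, as in the Poisson approximation of
rare events.

\begin{proposition}\label{prop:four}
If $k-1\le(n+1)(n+2)/6$ and $(n,k)\ne(5,8)$, then $\Delta^H_{n,k,4}=0$.
\end{proposition}

\begin{proof}
Translate so that $L_k=0$, and put $\lambda_i=\varepsilon\nu_i$ for $i<k$. All sums
below run over $i<k$. The logarithm in \eqref{eq:cum} becomes
$\log\big(1+\varepsilon\sum\nu_i(e^{L_i}-1)\big)$. So for $j\ge3$ the quotient
$\kappa_j/\varepsilon$ is a polynomial in $(\varepsilon,\nu,L)$, equal to
$\sum\nu_iL_i^j$ at $\varepsilon=0$. By \eqref{eq:defects}, it suffices to show that
\[
(\nu,L)\longmapsto\Big(\sum\nu_iL_i^3,\ \sum\nu_iL_i^4\Big)
\]
has injective differential at some point, since injectivity persists for small
$\varepsilon\ne0$.

Take all $\nu_i=1$ and the $L_i$ general. By Theorem \ref{thm:AH} we have
$R(n,k-1)=n(k-1)$, so $\sum G_iL_i^2=0$ with $G_i\in V$ forces all $G_i=0$. A vector
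$(\nu',L')$ in the kernel of the differential satisfies
\[
\sum(\nu_i'L_i+3L_i')L_i^2=0,\qquad\sum(\nu_i'L_i+4L_i')L_i^3=0 .
\]
The first equation gives $L_i'=-\nu_i'L_i/3$, and the second becomes
$\sum\nu_i'L_i^4=0$. Differentiating along a vector $v$ with all $L_i(v)\ne0$ gives
$\sum\nu_i'L_i(v)L_i^3=0$. Hence $\nu'=0$, and then $L'=0$.
\end{proof}

\begin{theorem}[\cite{AAR}]\label{thm:ident}
Let $k\le n+1$. The moments up to order three algebraically identify a general
homoscedastic mixture when $k\ge5$. When $k=2,3,4$ they do not, but the moments up
to order four do.
\end{theorem}

\begin{proof}
The statements on order three follow from \eqref{eq:small}. Proposition
\ref{prop:four} applies because $k-1\le n\le(n+1)(n+2)/6$.
\end{proof}

\begin{remark}
Every pair $(n,k)$ with $\delta^H_{n,k,3}>0$ satisfies the hypotheses of
Proposition \ref{prop:four}. So all the defective cases of Theorem \ref{thm:three}
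are algebraically identifiable at order four.
\end{remark}

\section{Conclusion}

The defects at order three have two sources. One is that the centered means are
linearly dependent and the weights can be absorbed into cubes, which Lemma
\ref{lem:dim} accounts for. The other is the exception $R(5,7)=34$. It is
classically explained by the secant variety of the rational normal quartic through
seven points of $\mathbb P^4$ \cite[Section 3]{BO}. In our proof it comes from the
fact that two hyperplanes of a $4$-dimensional space meet in dimension two.

The limit in Proposition \ref{prop:four} is available at every order, and it
compares homoscedastic mixtures with simultaneous sums of powers. It may be useful
for the classification of defective cases with $d\ge4$, a question raised in
\cite{AAR} that we do not settle here.

\end{document}
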